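# A short proof of the rigidity of gradient Einstein shrinkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Catino, Mazzieri and Mongodi proved that a complete noncompact gradient shrinking $\rho$-Einstein soliton with $0<\rho<\frac1{2(n-1)}$, bounded curvature, nonnegative Ricci curvature and nonnegative radial sectional curvature is rigid. We give a short, self-contained proof based on first-order differential equations along gradient lines. It uses neither real analyticity nor global growth estimates for the potential, and it shows that the curvature bound is unnecessary.

## 1. Introduction

A *gradient shrinking $\rho$-Einstein soliton* is a connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ such that

$$
\operatorname{Ric}+\nabla^2f=\mu g,\qquad \mu=\lambda+\rho R,\qquad \lambda>0. \tag{1}
$$

Here $R$ is the scalar curvature and $\lambda,\rho$ are constants. The *radial* sectional curvatures are those of the planes containing $\nabla f\neq0$.

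**Theorem.** *Let $(M^n,g,f)$, $n\ge2$, be a complete noncompact solution of (1) with $0<\rho<\frac1{2(n-1)}$. Suppose that its Ricci curvature and its radial sectional curvatures are nonnegative. Then it is rigid. That is, $\mu$ is constant, the universal cover is isometric to $\widetilde N\times\mathbb R^m$ with $m\geq1$ and $\operatorname{Ric}_{\widetilde N}=\mu g_{\widetilde N}$, and $f$ lifts to $\frac\mu2|y|^2+\mathrm{const}$, where $y\in\mathbb R^m$.*

### Previous results

A soliton is *rectifiable* if $|\nabla f|$ is locally constant on the regular level sets of $f$. For Ricci solitons ($\rho=0$), Petersen and Wylie [7] proved the corresponding theorem assuming rectifiability and bounded curvature. They used their earlier result that constant scalar curvature and vanishing radial curvature imply rigidity [6]. Catino and Mazzieri [3] showed that rectifiability is automatic when $\rho\ne0$.

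Catino, Mazzieri and Mongodi [4, Theorem 1.2] then proved the Theorem for $n\geq3$ under the additional assumption of bounded curvature. To my knowledge, theirs is the only previous proof. It has five stages:

1. two-sided global estimates for $|\nabla f|$ and $f$;
2. decay of the radial Ricci curvature, and convexity of $f$ at infinity;
3. constancy of $R$ at infinity;
4. real analyticity of $(g,f)$, by regularity theory for elliptic systems, which makes $R$ constant everywhere;
5. an appeal to the theorem of [7].

### What is new

Stages 1–3 are replaced by an argument on a single infinite gradient line (Lemma 1). Along such a line the radial Ricci curvature is nonnegative, integrable and eventually nondecreasing, and this forces it to vanish. Such lines exist (Lemma 2), and an elementary connectedness argument shows that they are dense (Lemma 3). This replaces stage 4.

No curvature bound, elliptic theory or previous theorem on solitons is used. The tools are the Bianchi and Riccati identities, the second variation formula and O'Neill's formula.

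Several ideas are borrowed and reproved here. Rectifiability is from [3]. The Riccati argument that opens Lemma 1 is from [7]. The cutoff in Lemma 2 is the standard one used in [2, 4]. Section 5 could be replaced by a citation of [6, Theorem 1.2]. We include a proof, following the Jacobi field approach indicated there.

## 2. Equations along gradient lines

We identify symmetric 2-tensors with endomorphisms and vectors with 1-forms. Put

$$A=\nabla^2f=\mu I-\operatorname{Ric},\qquad \kappa=1-2(n-1)\rho>0 .$$

Since $R\geq0$, we have $\mu\ge\lambda$.

Take the divergence of (1), using $\operatorname{div}\operatorname{Ric}=\frac12dR$, $\operatorname{div}A=d\Delta f+\operatorname{Ric}(\nabla f)$ and $\Delta f=n\mu-R$. This gives

$$\kappa\,dR=2\operatorname{Ric}(\nabla f). \tag{2}$$

Hence $d|\nabla f|^2=2A(\nabla f)=2\mu\,df-\kappa\,dR$. Applying $d$ yields $\rho\,dR\wedge df=0$. Since $\rho\neq0$, it follows that

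$$d|\nabla f|^2\wedge df=0. \tag{3}$$

On the open set $\Omega=\{\nabla f\ne0\}$ define

$$
u=|\nabla f|,\quad \nu=\frac{\nabla f}{u},\quad S=\nabla\nu,\quad H=\operatorname{tr}S,\quad K=\operatorname{Rm}(\cdot,\nu)\nu,\quad a=\operatorname{tr}K=\operatorname{Ric}(\nu,\nu).
$$

The radial curvature hypothesis says that $K\ge0$. A prime denotes $\nabla_\nu$.

By (3), $du=u'\nu$ and the unit 1-form $\nu$ is closed. Thus $S$ is symmetric and $S\nu=0$. The maximal integral curves of $\nu$, which we call *trajectories*, are therefore unit-speed geodesics. By completeness, a trajectory ends at a finite time exactly when $u$ tends to $0$ at that time.

Differentiating $\nabla f=u\nu$ gives

$$A=u'\,\nu\otimes\nu+uS. \tag{4}$$

In particular $\operatorname{Ric}(\nu)=a\nu$. Along every trajectory we have

$$u'=\mu-a, \tag{5}$$

$$S'=-S^2-K,\qquad H'=-|S|^2-a, \tag{6}$$

$$a'=\Big(\frac u\kappa-H\Big)a+\langle\operatorname{Ric},S\rangle . \tag{7}$$

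Here (5) follows from (4), and (6) is the Riccati equation with its trace. For (7), take the divergence of $a\nu=\operatorname{Ric}(\nu)$ to get

$$a'+Ha=\tfrac12R'+\langle\operatorname{Ric},S\rangle,$$

and note that $\frac12R'=ua/\kappa$ by (2).

## 3. Infinite trajectories

Let $G\subset\Omega$ be the set of points whose trajectory exists for all positive times.

**Lemma 1.** *On $G$ we have $a=0$, $K=0$ and $A^2=\mu A$. Thus $A/\mu$ is an orthogonal projection whose image contains $\nu$.*

*Proof.* Work on a trajectory defined for $t\in[0,\infty)$. For a parallel unit field $E$, the function $s=\langle SE,E\rangle$ satisfies $s'\le-s^2$ by (6). If $s$ were ever negative, it would tend to $-\infty$ in finite time. Hence $S\ge0$, and so $\langle\operatorname{Ric},S\rangle\ge0$. Equations (6) and (5) now give

$$
0\le H(t)\le H(0),\qquad \int_0^\infty a\,dt\le H(0),\qquad u(t)\ge\lambda t-H(0).
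$$

Thus $u/\kappa-H>0$ for large $t$, and (7) shows that $a$ is eventually nondecreasing. Being nonnegative and integrable, $a$ is eventually zero. By (7) again, the nonnegative function

$$a(t)\exp\Big(-\int_0^t\big(u/\kappa-H\big)\Big)$$

is nondecreasing on all of $[0,\infty)$. So $a\equiv0$.

Since $K\geq0$ has trace $a$, we get $K=0$. Equation (7) becomes $\langle\operatorname{Ric},S\rangle=0$. Both operators are nonnegative, so $\operatorname{Ric}\circ S=0$. Together with $\operatorname{Ric}(\nu)=0$ and (4), this gives $(\mu I-A)A=\operatorname{Ric}\circ A=0$. Finally, $A\nu=\mu\nu$. ∎

## 4. Infinite trajectories are dense

**Lemma 2.** *$G$ is a nonempty union of connected components of $\Omega$.*

*Proof.* For $x\in\Omega$, let $T(x)\in(0,\infty]$ be the forward lifetime of its trajectory. Let $F(x)$ be the supremum of $f$ on that trajectory. If $T(x)<\infty$, then $F(x)<\infty$ by completeness.

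Let $c:[0,1]\to\Omega$ be a smooth path in a level set of $f$. The lower semicontinuous function $T$ attains a minimum $T_0$ on $c$. The flow $\phi_t$ of $\nu$ preserves the closed unit 1-form $\nu$. So for $t<T_0$ the path $\phi_t\circ c$ is orthogonal to $\nu$, and both $f$ and $u$ are constant on it. If $T_0<\infty$, then $u\to0$ as $t\uparrow T_0$ on one trajectory starting on $c$, hence on all of them. Whether or not $T_0$ is finite, $T$ and $F$ are therefore constant on $c$.

Moving along a trajectory changes neither $F$ nor membership in $G$. Both are thus locally constant on $\Omega$, hence constant on each component.

It remains to find a component on which $F=\infty$. Since $M$ is complete and noncompact, it contains a unit-speed minimizing ray $\sigma$. For $t>1$, let $\varphi$ be the piecewise linear function on $[0,t+1]$ that vanishes at the endpoints and equals $1$ on $[1,t]$. The second variation formula and $\operatorname{Ric}\ge0$ give

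$$
\int_1^t\operatorname{Ric}(\dot\sigma,\dot\sigma)\le\int_0^{t+1}\varphi^2\operatorname{Ric}(\dot\sigma,\dot\sigma)\le(n-1)\int_0^{t+1}\dot\varphi^2=2(n-1).
$$

By (1), $\frac{d}{dt}f(\sigma(t))\ge\lambda t-C$ for a constant $C$. So a tail of $\sigma$ lies in one component of $\Omega$, and $f$ is unbounded above on that component. There $F$ is constant and $F\ge f$, so $F=\infty$. ∎

**Lemma 3.** *$G$ is dense in $M$.*

*Proof.* As $M$ is connected, it suffices to show that $\overline G$ is open. Let $p\in\overline G$. If $p\in\Omega$, then $p$ lies in the open set $G$ by Lemma 2. So assume that $\nabla f(p)=0$.

By Lemma 1 and continuity, $A/\mu$ is a nonzero orthogonal projection at $p$. Choose a vector field $V$ with $AV\ne0$ at $p$, and put $h=Vf$. Then $h(p)=0$ and $dh(p)\ne0$. Take a coordinate ball $B$ centered at $p$ whose first coordinate is $h$.

The half-balls $B_\pm=B\cap\{\pm h>0\}$ are connected subsets of $\Omega$. The open set $G$ meets one of them, and so contains it. Changing the sign of $V$ if necessary, assume that $B_+\subset G$. We show that $B_-\subset G$, which gives $B\subset\overline G$.

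If $B\cap\{h=0\}$ contains a point of $\Omega$, then $B_+$ and $B_-$ lie in the same component of $\Omega$, and we are done.

Otherwise $\nabla f$ vanishes on $B\cap\{h=0\}$, so $\nabla f=hY$ for a smooth vector field $Y$ on $B$. At $p$ we have $A=dh\otimes Y$. Hence $Y(p)\neq0$, the projection $A/\mu$ has rank one at $p$, and $dh(Y)=\operatorname{tr}A>0$ there. After shrinking $B$, the field $e=Y/|Y|$ is smooth on $B$, and $\nu=\pm e$ on $B_\pm$.

By continuity, the projection $A/\mu$ also has rank one on $B_+$. Thus $A=\mu\,\nu\otimes\nu$ there, and $S=0$ by (4). Since also $a=0$ on $B_+$, we obtain

$$\operatorname{div}e=0\quad\text{and}\quad\operatorname{Ric}(e,e)=0\quad\text{at }p.$$

The integral curve of $-e$ starting at $p$ enters $B_-$ and continues as a trajectory for $0<t<T$. Along it, $H$ and $a$ extend smoothly to $t=0$ with $H(0)=a(0)=0$. Equation (6) gives $H\le0$. By (4),

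$$\langle\operatorname{Ric},S\rangle=\mu H-u|S|^2\le0 .$$

So (7) gives $a'\le(u/\kappa-H)a$. Since $a(0)=0$ and $a\geq0$, Gronwall's inequality gives $a\equiv0$. Then $u'=\mu>0$, so $u$ cannot return to $0$, and $T=\infty$. Thus $B_-$ meets $G$, and $B_-\subset G$ by Lemma 2. ∎

## 5. The splitting

By Lemmas 1 and 3, the following identities hold on all of $M$:

$$
\operatorname{Ric}(\nabla f)=0,\qquad \operatorname{Rm}(\cdot,\nabla f)\nabla f=0,\qquad A^2=\mu A. \tag{8}
$$

By (2), $R$ and $\mu$ are constant. Put $X=\nabla f/\mu$ and $P=\nabla X=A/\mu$. Then $P$ is an orthogonal projection of constant rank $m\ge1$, and $PX=X$.

**The critical set.** Let $N=\{X=0\}$. Since $u'=\mu$, any trajectory followed backwards reaches $N$ in finite time, so $N\neq\emptyset$.

In a local orthonormal frame $E_1,\dots,E_m$ of $\operatorname{im}P$, write $X=\sum y_\alpha E_\alpha$. At points of $N$ we have $dy_\alpha=E_\alpha$. Hence $N$ is a properly embedded submanifold with normal bundle $\mathcal N=\operatorname{im}P|_N$. Since $f$ is convex, $N$ is its minimum set and contains every geodesic segment with endpoints in $N$. Thus $N$ is connected and totally geodesic.

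**Normal geodesics.** For $v\in\mathcal N$, let $\gamma(t)=\exp(tv)$ and $Z(t)=X(\gamma(t))-t\dot\gamma(t)$. Dots denote covariant derivatives in $t$. We have $\dot Z=-(I-P)\dot\gamma$, so $Z(0)=\dot Z(0)=0$ and $t\dot Z=(I-P)Z$. For $t>0$ it follows that

$$\frac{d}{dt}\,\frac{|Z|^2}{t^2}=-\frac{2|PZ|^2}{t^3}\le0 .$$

As $|Z|/t\to0$ when $t\downarrow0$, we get $Z\equiv0$. Therefore

$$X(\gamma(t))=t\dot\gamma(t),\qquad f(\exp v)=\min f+\frac\mu2|v|^2. \tag{9}$$

The map $\exp:\mathcal N\to M$ is surjective, because every point has a nearest point in $N$. It is injective, because by (9) the point $\gamma(1)$ determines $\dot\gamma(1)$, and hence $v$.

**The metric.** By (8) and (9), Jacobi fields along these geodesics satisfy $\ddot J=0$. Let $v(s)$ be a curve in $\mathcal N$ over a curve $c(s)$ in $N$, and put $J(t)=\partial_s\exp(tv(s))$. Then $J(0)=\partial_sc$. Since $N$ is totally geodesic, $\dot J(0)=\nabla^\perp_sv$. These two vectors are orthogonal, so

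$$|\partial_s\exp v(s)|^2=|J(1)|^2=|\partial_sc|^2+|\nabla_s^\perp v|^2 .$$

Thus $\exp$ is an isometry from $\mathcal N$, with its standard connection metric, onto $M$.

For this metric, $\mathcal N\to N$ is a Riemannian submersion with flat, totally geodesic fibers. O'Neill's formula [1, 9.37 and 9.59] gives its scalar curvature at $v\in\mathcal N_p$ as

$$R(v)=R_N(p)-\frac14\sum_{i,j}\big|\operatorname{Rm}^\perp(e_i,e_j)v\big|^2 ,$$

where $(e_i)$ is an orthonormal basis of $T_pN$ and $\operatorname{Rm}^\perp$ is the curvature of $\nabla^\perp$. Since $R$ is constant, comparison with $v=0$ shows that $\operatorname{Rm}^\perp=0$.

The pullback of $\mathcal N$ to the universal cover $\widetilde N$ therefore has a parallel orthonormal frame. Hence the universal cover of $M$ is the Riemannian product $\widetilde N\times\mathbb R^m$. The identity $\operatorname{Ric}=\mu(I-P)$ gives $\operatorname{Ric}_{\widetilde N}=\mu g_{\widetilde N}$, and (9) gives the stated form of $f$. This proves the Theorem. ∎

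## 6. Two consequences

1. The assumption $\rho\ne0$ was used only to obtain (3), which is rectifiability. The same proof therefore gives the theorem of Petersen and Wylie [7] for rectifiable shrinking Ricci solitons, without their standing assumption of bounded curvature.

2. A complete solution of (1) with $0<\rho<\frac1{2(n-1)}$, positive Ricci curvature and nonnegative radial sectional curvature is compact, since the products in the Theorem have a direction of zero Ricci curvature. Huang [5, Theorem 1.4] proved this assuming bounded, nonnegative sectional curvature.
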